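# Gauge Threshold Corrections for Local Models on Calabi-Yau Cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the one-loop gauge couplings of fractional D3 branes depend on the Kähler moduli of a large compact space, for any isolated conical singularity with a quiver description. We treat the combinations of couplings that do not involve the blow-up moduli. Their dependence on the bulk Kähler moduli is the mixed anomaly of one complexified symmetry of the cone. We derive this from effective supergravity and, separately, from the annulus in closed string channel. An equivariant index computation shows that the two answers are equal. The coefficient of $\ln R$, with $R$ the bulk radius, is the NSVZ beta function at the dimensions fixed by the Reeb vector, although the gauge theory is weakly coupled. Running from $RM_s$ is therefore not universal. It holds at orbifolds and within the blocks of del Pezzo quivers, but fails for every isolated toric singularity whose quiver has a non-cubic superpotential. At the conifold the couplings meet at $R^{6/5}M_s$, and at $dP_1$ the coefficient of $\ln R$ is irrational.

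## 1. Introduction

The measured gauge couplings, extrapolated with low energy supersymmetry, meet near $10^{16}$ GeV. Relating this number to the parameters of a string compactification requires the threshold corrections. These matter especially in local models, where the gauge theory lives at a singularity of a space of very large volume $\mathcal V=R^6$ in string units.

Conlon [1] observed that the Kaplunovsky-Louis formula [2], with matter metrics $Z\sim\mathcal V^{-2/3}$, makes the couplings of a local model run from $RM_s$ instead of $M_s$. He confirmed this by worldsheet computations at four orbifold singularities. Conlon and Palti [3] extended the computation to orientifolded orbifolds and resolved a discrepancy for D3/D7 models by a one-loop redefinition of the blow-up moduli. They also argued that $RM_s$ is the relevant scale for local GUTs in the geometric regime [4], without computing the string amplitude there.

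Away from orbifolds the ten-dimensional origin of these logarithms has remained unclear. Hebecker, Schachner and Sifo [5] recently stressed that propagation on a six-dimensional cone appears too short-ranged to produce them. They left open whether cycles extending into the bulk could supply an effectively two-dimensional propagator.

In this paper we compute the threshold for a general isolated cone. Let $N_a$ be the ranks of the quiver and $I$ its antisymmetrised adjacency matrix, so that anomaly cancellation reads $IN=0$. Take any $k$ with $Ik=0$ whose D5 charge, like that of $N$, is trivial in the compact space. We find

$$
\sum_a k_a\frac{8\pi^2}{g_a^2(\mu)}=\text{tree}+b(k,N)\ln\frac{M_s}{\mu}+\mathcal A_v(k,N)+c(k,N)+o(1)
\tag{1.1}
$$

at large volume. Here $b(k,N)=\sum_a k_ab_a$ is the one-loop beta function coefficient, and $c$ is independent of every Kähler modulus. The Killing vector $v$ records how the compact Ricci-flat metric is normalised at the singular point, and $\mathcal A_v$ is the mixed anomaly of the symmetry that $v$ generates. Under an overall rescaling of the bulk, $\mathcal A_v$ grows as $\tilde b\ln R$, with

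$$
\tilde b(k,N)=-2\pi\int_L\gamma_k\wedge *_L\gamma_N .
\tag{1.2}
$$

The $\gamma$ are harmonic three-forms on the link $L$ of the singularity. The result of [1] is the special case $\tilde b=b$.

Several ingredients come from earlier work. Closed string exchange was used to compute thresholds in [6, 7]. The logarithmic $B$-field of a fractional brane is familiar from duality cascades [8]. Its slope was matched to the NSVZ beta function for del Pezzo and $Y^{p,q}$ cones in [9, 10], and the corresponding anomalies were matched for toric and del Pezzo cones in [11]. The weighted Euler matrix of section 4 was used by Eager [12] in studying $a$-maximisation.

What we add is the threshold formula (1.1) for compact embeddings, with its dependence on all Kähler moduli, and the matter metrics that go with it. We also give a proof of the anomaly matching that covers every cone at once and does not use AdS/CFT. The string derivation is at the usual level of perturbative string theory, and its physical inputs are stated in sections 3.1 and 3.2.

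Section 2 gives the field theory argument and section 3 the string computation. Section 4 shows that they agree. Section 5 works out examples, and section 6 checks the formula against the exact annulus for arbitrary toroidal orbifolds. We conclude in section 7. The Hodge theory we need is in an appendix.

## 2. Field Theory Results

### 2.1 The models

We set $2\pi\sqrt{\alpha'}=1$. Let $g_C=dr^2+r^2g_L$ be a Calabi-Yau cone with smooth link $L$, complex structure $J$, holomorphic three-form $\Omega$ and Reeb vector $\xi=J(r\partial_r)$. Let $\mathfrak k$ be its algebra of holomorphic Killing vectors. We say that $f$ has weight $w$ under $v\in\mathfrak k$ if $\mathcal L_vf=iwf$. The weight of $\Omega$ is written $w_\Omega$, and it equals 3 for $v=\xi$.

Three conditions define the models we study.

**(i) The local model.** The cone has a crepant resolution $X$ with no odd cohomology. The fractional branes $S_a$ are compactly supported complexes whose Chern characters form a basis of $H_c^{\rm even}(X)$. They have $\mathrm{Hom}(S_a,S_b)=\delta_{ab}\mathbb C$ and no negative Ext groups, and they are equivariant under the torus generated by any $v\in\mathfrak k$. They are mutually BPS, the worldsheet theory is non-singular, and $g_sN_a\ll1$. Toric and del Pezzo quivers are the standard examples.

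**(ii) The compact space.** $Y$ is a compact Calabi-Yau of holonomy $SU(3)$ whose singular points are such cones, and $Y^\circ$ is its smooth part. The O3/O7 planes avoid the singular points. Their D7 charge is cancelled by coincident D7 branes with no D5 charge, and there is no background three-form flux. We work on the covering space and count image singularities separately. Sums over the singular points are left implicit.

**(iii) The metric.** Fix the complex structure of $Y$ and one holomorphic identification of a neighbourhood of each singular point with its cone. For each Kähler class, the Ricci-flat metric obeys

$$
g=\phi_v^*\,g_C\,\big(1+O(r^\delta)\big),\qquad \phi_v=\exp(-Jv),
\tag{2.1}
$$

for some $v\in\mathfrak k$ and $\delta>0$, with corresponding bounds on derivatives.

Condition (iii) says that the geometry near the singular point is the cone. We must allow for $\phi_v$ because the automorphisms commuting with dilations form the complexification of the isometry group [13]. Polynomial convergence to the cone is a theorem for large classes of singularities [14]. Here it is part of the definition of an embedding.

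The large volume limit is taken at fixed $g_s$, fixed local parameters and fixed ratios of the bulk Kähler moduli.

We can determine the most important part of $v$ without knowing the metric. The Ricci-flat volume form is $\mathcal V$ times a form that depends only on the complex structure. Since $\phi_v$ multiplies the volume form of the cone by $e^{2w_\Omega}$, we have $e^{2w_\Omega}\propto\mathcal V$. A fixed dilation of the identification sets the constant to one. Also, $\phi_{\xi\ln\lambda}$ is the dilation $r\to\lambda r$. It follows that

$$
w_\Omega=\tfrac12\ln\mathcal V,\qquad v=\xi\ln R+v_0,\qquad R=\mathcal V^{1/6},
\tag{2.2}
$$

where $v_0$ preserves $\Omega$ and depends only on ratios of Kähler moduli.

### 2.2 Matter metrics

The chiral fields $\Phi_\alpha$ on the arrows $\alpha:a\to b$ are coordinates on $\mathrm{Ext}^1(S_a,S_b)$. These coordinates and the superpotential are B-model data, independent of the Kähler moduli [15]. We choose them to have definite weights $w_\alpha$ under $v$. Every term of the superpotential then has weight $w_\Omega$.

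By (2.1), $\phi_v$ maps the neighbourhood of the singularity, with its actual metric, onto the standard local model. The fields of that model are $e^{w_\alpha}\Phi_\alpha$. Their kinetic terms are $M_s^2z_\alpha|\partial(e^{w_\alpha}\Phi_\alpha)|^2$, with $z_\alpha$ independent of the bulk. Using $M_P^2\propto\mathcal VM_s^2$, the supergravity matter metrics are

$$
Z_\alpha\propto\frac{e^{2w_\alpha}}{\mathcal V}.
\tag{2.3}
$$

Write $\Delta_\alpha$ for the weight of $\Phi_\alpha$ under $\xi$. At fixed ratios of Kähler moduli, (2.3) becomes

$$
Z_\alpha\propto\mathcal V^{-1+\Delta_\alpha/3}.
\tag{2.4}
$$

The usual scaling $\mathcal V^{-2/3}$ [16, 1] is the case $\Delta_\alpha=1$.

As a check, take a superpotential term with $n$ fields. With $\hat K=-2\ln\mathcal V$, its physical coupling is

$$
M_P^{3-n}e^{\hat K/2}\prod Z_\alpha^{-1/2}\propto M_P^{3-n}\,\mathcal V^{\,n/2-1}e^{-w_\Omega}\propto M_s^{3-n},
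$$

as locality requires. A common metric $\mathcal V^{-2/3}$ would instead give a quartic coupling $1/(RM_s)$, which vanishes in the local limit.

### 2.3 Gauge couplings

Write $x_a=8\pi^2/g_a^2(\mu)$ for the coupling of $SU(N_a)$. The Kaplunovsky-Louis formula is

$$
x_a=8\pi^2\,\mathrm{Re}f_a+b_a\ln\frac{M_P}{\mu}+\frac12\Big(\sum_rT_a(r)-T_a(G)\Big)\hat K-\sum_rT_a(r)\ln Z_r ,
\tag{2.5}
$$

where $b_a=\sum_rT_a(r)-3T_a(G)$ and $r$ runs over chiral multiplets. We have dropped the term $T_a(G)\ln g_a^{-2}$, whose Kähler dependence is of higher order.

Up to constants, $\ln(M_P/M_s)=w_\Omega$, $\hat K=-4w_\Omega$ and $\ln Z_\alpha=2w_\alpha-2w_\Omega$. At fixed $M_s/\mu$ the Kähler dependent part of the last three terms of (2.5) is therefore

$$
-T_a(G)\,w_\Omega+\sum_rT_a(r)\,(w_\Omega-2w_r).
$$

For $x(k)=\sum_ak_ax_a$ this gives

$$
\mathcal A_v(k,N)=-w_\Omega\sum_ak_aN_a+\sum_{\alpha:a\to b}\Big(\frac{w_\Omega}{2}-w_\alpha\Big)(k_aN_b+k_bN_a).
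\tag{2.6}
$$

This is proportional to the mixed gauge anomaly of the symmetry generated by $v$. The one-loop coefficient $b(k,N)$ is the same expression with $w_\Omega=3$ and $w_\alpha=1$. By (2.2),

$$
\mathcal A_v=\tilde b\,\ln R+\mathcal A_{v_0},\qquad \tilde b\equiv\mathcal A_\xi .
\tag{2.7}
$$

The form $\tilde b$ is the numerator of the NSVZ beta function for fields of dimension $\Delta_\alpha$. These dimensions enter through the geometry of the cone. They are not the anomalous dimensions of the weakly coupled gauge theory.

The weights are defined only up to $w_\alpha\to w_\alpha+c_b-c_a$, a change in the equivariant structure of the $S_a$. This shifts (2.6) by

$$
\sum_ac_a\big[k_a(IN)_a+N_a(Ik)_a\big].
$$

The result is thus unambiguous for $k,N\in\ker I$, and we restrict to these from now on. The other couplings depend at tree level on the blow-up moduli, which can be redefined by multiples of $\ln\mathcal V$ [3].

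We have arrived at (1.1), provided that the moduli in $\sum_ak_af_a$ suffer no such redefinition. The string computation does not need this proviso.

## 3. Threshold Corrections in String Theory

### 3.1 Disc couplings

We first identify the charges in $\ker I$. For compactly supported classes, Riemann-Roch gives the Euler pairing

$$
\chi(E,E')=\int_X\big(\mathrm{ch}_2(E)\,\mathrm{ch}_1(E')-\mathrm{ch}_1(E)\,\mathrm{ch}_2(E')\big),\qquad \chi(S_a,S_b)=-I_{ab}.
$$

If $k=\sum_ak_a[S_a]$ lies in $\ker I$, then $\mathrm{ch}_1(k)$ and $\mathrm{ch}_2(k)$ pair trivially with all compactly supported classes. Their images in $H^*(X)$ therefore vanish.

The link has positive Ricci curvature, so $H^1(L)=0$ and $H^2_c(X)\to H^2(X)$ is injective. Hence $\mathrm{ch}_1(k)=0$. The exact sequence $0\to H^3(L)\to H^4_c(X)\to H^4(X)$ then gives a unique harmonic three-form $\gamma_k$ on $L$ with

$$
\mathrm{ch}_2(k)=[\,d(\rho\,\gamma_k)\,].
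\tag{3.1}
$$

Here $\rho(r)$ vanishes in the interior and equals one at large $r$. So $k$ has no D7 charge, and $\gamma_k$ measures its D5 charge. A regular D3 brane has $\gamma=0$.

Let $\Pi_a$ be the central charge of $S_a$, normalised to one for a regular D3 brane. The $\Pi_a$ are real and positive for mutually BPS branes. Both the tension of $S_a$ and its tree level coupling $x_a$ equal $2\pi|\Pi_a|/g_s$.

Central charges depend only on the complexified Kähler class, and for a class without D7 charge they are exactly linear in it [15, 17]. To first order about the BPS point we therefore have

$$
x_{\rm tree}(k)=\frac{2\pi}{g_s}\Big(n_k+\int_L\gamma_k\wedge B\Big),
\tag{3.2}
$$

with $n_k$ a constant. The only closed string data in (3.2) are the dilaton and the class of $B$ on the link. The total tension of the branes is the same expression with $k=N$.

We call $k$ *globally trivial* if $\gamma_k$, taken over all singular points, is the restriction of a class in $H^3(Y^\circ)$. Equivalently, its D5 charge vanishes in the homology of the resolved compact space. For $N$ this is tadpole cancellation. For $k$ it means that (3.2) contains no modulus of the $B$-field. In an orientifold, $k$ includes its image.

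### 3.2 The closed string channel

In closed string channel, the one-loop gauge kinetic term is the change of the disc coupling in the background sourced, at first order in $g_s$, by the branes and orientifold planes. Both gauge vertex operators lie on one boundary, so the exchanged string carries no four-momentum.

We divide $Y$ into a core around each singular point and an exterior where linearised supergravity holds. The two regions overlap in a neck, at distances between $1$ and $R$ from the singular point.

There is no need to solve the theory in the core. Take two embeddings of the same local model and identify their cores by means of $\phi_v$. The sources in the core are identical. The difference of the two first order backgrounds is thus source-free there, and is an infinitesimal marginal deformation of the local worldsheet theory. Its effect on $x(k)$ is the variation of (3.2). The rest of the amplitude, including the massless open string loop, is common to the two embeddings up to terms that vanish as $R\to\infty$.

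Since the sources are BPS, the first order exterior is a warped Calabi-Yau with holomorphic axio-dilaton and three-form flux [18]. We consider these fields in turn.

- The dilaton is constant, because D7 charge cancels locally. Its value defines $g_s$.
- A deformation of the Calabi-Yau metric does not change (3.2).
- The warp factor is harmonic away from the sources. Its constant mode is absorbed in $\mathcal V$, and the remainder differs between the two cores by $O(g_sR^{-4})$.

This leaves the $B$-field, which we write as $B=B_0+g_sP$. The flux of $dB$ is quantised and cannot change at order $g_s$, so $P$ is a globally defined two-form. In our units $2\kappa_{10}^2=1/2\pi$, and the energy per unit four-volume is

$$
E=2\pi\Big[\frac12\int dP\wedge*dP+\int_L\gamma_N\wedge P\big|_{\rm core}\Big].
\tag{3.3}
$$

Vary $P$ by a form that is closed throughout the core and is cut off in the neck. Inside the core such a variation changes only the brane tension, which (3.2) gives exactly. Integrating by parts in the exterior, we obtain

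$$
F\equiv*dP,\qquad dF=0,\qquad [F]\big|_L=[\gamma_N].
\tag{3.4}
$$

The last condition is a Gauss law, so it is insensitive to the details of the core.

The logarithm now follows from a property of six dimensions: the Hodge star on three-forms is conformally invariant. For (3.4) the neck is a cylinder $dt^2+g_L$ of length $\ln R$, with $t=\ln r$. Solutions on a cylinder consist of $t$-independent harmonic forms and of modes $e^{\pm\lambda t}$ with $\lambda>0$. The exponential modes couple the core to the bulk only through inverse powers of $R$. The $t$-independent solution of (3.4) is

$$
P^0_N=\ln r\;*_L\gamma_N,\qquad F^0_N=\gamma_N .
\tag{3.5}
$$

At large volume we therefore need the solution on $Y^\circ$ for which $dP$ is bounded on the cylindrical ends. By the appendix, it exists exactly when $N$ is globally trivial, and $dP$ is unique. Near the singular points,

$$
P_N=\phi_v^*P_N^0+\beta_N+O(r^\delta),\qquad F_N=\phi_v^*F^0_N+O(r^\delta).
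\tag{3.6}
$$

Here $\beta_N$ is a closed, dilation invariant two-form, and errors are measured in the cylinder metric.

After the cores are identified, the first term of $P_N$ is the same for all embeddings. The bulk enters only through $\beta_N$. Inserting this in (3.2) gives

$$
x(k)=x_{\rm tree}(k)+b(k,N)\ln\frac{M_s}{\mu}+\Theta_g(k,N)+c_{\rm loc}+o(1),
\qquad
\Theta_g(k,N)=2\pi\int_L\gamma_k\wedge\beta_N ,
\tag{3.7}
$$

where $c_{\rm loc}$ depends only on the local model.

We may add any closed form on $Y^\circ$ to $P_N$. If $k$ is globally trivial, Stokes' theorem shows that this does not change $\Theta_g$. Otherwise it shifts a $B$-field modulus, whose one-loop definition has to be chosen. One choice is to use the periods of $B$ on fixed cycles in $Y^\circ$.

With that choice, and for any $k\in\ker I$, $P_N$ is unchanged under $g\to\lambda^2g$. The first term in (3.6) increases by $\ln\lambda\,*_L\gamma_N$, so $\beta_N$ decreases by the same amount. The coefficient of $\ln R$ in $\Theta_g$ is therefore the right hand side of (1.2).

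### 3.3 Dependence on all Kähler moduli

For globally trivial $k$ we can go beyond overall rescalings. The appendix shows that

$$
G=F+i\,dP
$$

is a closed form of type $(2,1)$. This holds for the solution (3.6) in every Kähler class, and hence for its limit (3.5) on the cone. The property refers only to the complex structure, so it lets us compare different metrics.

For two pairs $(P,F)$ and $(P',F')$ with this property, define

$$
\{G,G'\}=\int_\Sigma\big(F\wedge P'-P\wedge F'\big),
\tag{3.8}
$$

where $\Sigma$ is a union of small hypersurfaces surrounding the singular points. The exterior derivative of the integrand is $-\mathrm{Im}(G\wedge G')$, which vanishes because $G\wedge G'$ has type $(4,2)$. The bracket is therefore independent of $\Sigma$. It is antisymmetric, and it vanishes when both pairs extend over $Y^\circ$.

We first evaluate it on the cone. Define

$$
Q_v(k,N)=2\pi\int_L\gamma_k\wedge\iota_v\gamma_N .
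\tag{3.9}
$$

This is symmetric in $k$ and $N$, since $\iota_v(\gamma_k\wedge\gamma_N)=0$ on a five-manifold.

Let $G$ be any pair on the cone with $[F]=[\gamma_k]$. Put $G_u=\phi_{uv}^*G_N^0$ and $V=-Jv$. Cartan's formula and an integration by parts give

$$
\frac{d}{du}\{G,G_u\}=\int_\Sigma\big(F\wedge\iota_VdP_u+dP\wedge\iota_VF_u\big)=\mathrm{Im}\int_\Sigma G\wedge\iota_VG_u .
$$

The vector $v+iJv$ has type $(0,1)$. Hence $G\wedge\iota_{v+iJv}G_u$ has type $(4,1)$ and vanishes, which means that $G\wedge\iota_VG_u=-i\,G\wedge\iota_vG_u$.

Harmonic forms are invariant under Killing flows, so $\iota_vG_u=\phi_{uv}^*\iota_vG^0_N$ is closed. Restricting to $r=1$ shows that its class is $[\iota_v\gamma_N]$. The integral is thus cohomological:

$$
\frac{d}{du}\{G,G_u\}=-\frac{1}{2\pi}Q_v(k,N).
\tag{3.10}
$$

Now $\{G_k^0,G_N^0\}=0$, because both potentials vanish at $r=1$. Integrating (3.10) in each argument of the bracket gives

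$$
2\pi\,\{\phi_v^*G_k^0,\ \phi_{v'}^*G_N^0\}=Q_v(k,N)-Q_{v'}(k,N).
\tag{3.11}
$$

Return to the compact space and take two Ricci-flat metrics $g$ and $g'$, with vectors $v$ and $v'$. Let $G$ be the solution with source $k$ in the metric $g$. Let $G'$ be the solution with source $N$ in the metric $g'$. Both extend over $Y^\circ$, so their bracket is zero.

Shrink $\Sigma$ and insert (3.6). The error terms are $O(r^\delta\ln r)$, and we find

$$
0=Q_v(k,N)-Q_{v'}(k,N)+\Theta_{g'}(k,N)-\Theta_g(N,k).
$$

This says that $\Theta_{g'}(k,N)-Q_{v'}(k,N)$ equals an expression that does not involve $g'$. Therefore

$$
\Theta_g(k,N)=Q_v(k,N)+h(k,N),
\tag{3.12}
$$

where $h$ is symmetric and independent of the Kähler class.

The whole Kähler dependence of the threshold has reduced to a local integral on the link. The argument is a version of the reciprocity law for Green's functions, and $h$ is an analogue of the Archimedean height pairing of algebraic cycles [19].

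## 4. Comparison with Field Theory

Field theory gave $\mathcal A_v$, a sum over the arrows of the quiver. The string computation gave $Q_v$, an integral over the link. We now show that

$$
\mathcal A_v(k,N)=Q_v(k,N)\qquad\text{for all }v\in\mathfrak k\text{ and }k,N\in\ker I .
\tag{4.1}
$$

Both sides will appear as the first order term of one equivariant index.

Let $\chi_s(E,E')$ be the alternating sum of the characters of $\mathrm{Ext}^j(E,E')$. Our convention is that a direction whose coordinate has weight $w$ contributes $e^{-sw}$. Serre duality pairs $\mathrm{Ext}^j(S_a,S_b)$ with $\mathrm{Ext}^{3-j}(S_b,S_a)$ into a line of character $e^{-sw_\Omega}$. Hence

$$
\chi_s(S_a,S_b)=\delta_{ab}\,(1-e^{-sw_\Omega})-\sum_{\alpha:a\to b}e^{-sw_\alpha}+\sum_{\alpha:b\to a}e^{-s(w_\Omega-w_\alpha)} .
$$

Expanding in $s$ and comparing with (2.6), we have for $k,N\in\ker I$

$$
e^{sw_\Omega/2}\chi_s(k,N)=-s\,\mathcal A_v(k,N)+O(s^2).
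\tag{4.2}
$$

The equivariant Riemann-Roch theorem [20] expresses $\chi_s(E,E')$ as the integral of $\mathrm{ch}(E)^\vee\mathrm{ch}(E')\,\mathrm{Td}(X)$, with all classes equivariant and the Chern characters compactly supported. The canonical bundle is trivialised by $\Omega$, so $\mathrm{Td}=e^{-sw_\Omega/2}\hat A$ and

$$
e^{sw_\Omega/2}\chi_s(k,N)=\int_X\mathrm{ch}(k)^\vee\,\mathrm{ch}(N)\,\hat A(X).
\tag{4.3}
$$

We represent these classes by invariant forms closed under $d_s=d+2\pi s\,\iota_v$, where $s$ has degree two.

The normalisation of $d_s$ can be checked for the unit rotation of $\mathbb C$. The equivariant class of the origin is $d_s(\rho\,d\varphi/2\pi)-s$, which restricts there to $-s$. This is the first Chern class of a line of character $e^{-s}$, as it should be.

For $k\in\ker I$ the equivariant classes $\mathrm{ch}_0(k)$ and $\mathrm{ch}_1(k)$ vanish. For $\mathrm{ch}_0$ this is because a constant with compact support is zero. For $\mathrm{ch}_1$, the two-form part is exact with compact support by section 3.1. Removing it with a $d_s$-exact term leaves $s$ times a compactly supported constant, which is again zero.

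The term of order $s$ in (4.3) has total degree eight, so it comes only from $\mathrm{ch}_2(k)\,\mathrm{ch}_2(N)$. By (3.1) we can choose the representative

$$
\mathrm{ch}_2(k)=d(\rho\gamma_k)+s\,\sigma_k+s^2\tau_k ,
$$

where the two-form $\sigma_k$ and the function $\tau_k$ have compact support. Closure under $d_s$ requires

$$
d\sigma_k=-2\pi\,\iota_v\,d(\rho\gamma_k)=2\pi\,d\rho\wedge\iota_v\gamma_k .
$$

Integrating by parts,

$$
\int_Xd(\rho\gamma_k)\wedge\sigma_N=\int_X\rho\,\gamma_k\wedge d\sigma_N=-2\pi\int\rho\,d\rho\int_L\gamma_k\wedge\iota_v\gamma_N=-\tfrac12Q_v(k,N).
$$

The term with $k$ and $N$ exchanged is equal to this one. The right hand side of (4.3) is therefore $-sQ_v(k,N)+O(s^2)$, and comparison with (4.2) proves (4.1).

Equations (3.7), (3.12) and (4.1) together give (1.1), with $c=c_{\rm loc}+h$. The string and field theory results agree, with no redefinition of moduli.

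There are two further consequences.

First, a harmonic three-form on a Sasaki-Einstein five-manifold is the contact form times a primitive $(1,1)$-form [21], so $\iota_\xi\gamma=-*_L\gamma$. Setting $v=\xi$ in (4.1) gives (1.2). In particular, $\tilde b$ is negative semi-definite on $\ker I$, and only regular D3 branes are null. The cascade slope matching of [9, 10] thus holds for every cone satisfying condition (i).

Second, the linear functions $Q_v$ and $w_\Omega$ of $v$ are invariant under the adjoint action, so they vanish on $[\mathfrak k,\mathfrak k]$. If the centre of $\mathfrak k$ is spanned by $\xi$, then $v_0\in[\mathfrak k,\mathfrak k]$ and

$$
\mathcal A_v=\tfrac16\,\tilde b\,\ln\mathcal V .
\tag{4.4}
$$

For these cones the threshold depends on the Kähler moduli through the total volume alone, whatever the shape of the bulk. They include the conifold and the cones over $\mathbb P^1\times\mathbb P^1$ and $dP_4,\dots,dP_8$.

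## 5. Models at Isolated Singularities

By (2.7), running from $RM_s$ requires the vanishing of

$$
\tilde b(k,N)-b(k,N)=\sum_{\alpha:a\to b}(1-\Delta_\alpha)(k_aN_b+k_bN_a).
\tag{5.1}
$$

We now evaluate this in examples. In each case we assume an embedding that satisfies the conditions of section 2.1 and cancels the D5 tadpole.

### 5.1 Toric singularities

Consider a quiver given by a brane tiling [22], with $Q_0$ nodes, $Q_1$ arrows and $Q_2$ superpotential terms, and with massive fields integrated out. A regular D3 brane has $d=(1,\dots,1)$, which is globally trivial in every embedding. Since $\gamma_d=0$, we have $\tilde b(d,d)=0$.

On the other hand $b(d,d)=Q_1-3Q_0$. The tiling lives on a torus, so $Q_0-Q_1+Q_2=0$. Each arrow appears in two superpotential terms, so the degrees $n_W$ of these terms sum to $2Q_1$. Hence

$$
b(d,d)=3Q_2-2Q_1=-\sum_W(n_W-3).
\tag{5.2}
$$

A single term of degree four or more makes $b\neq\tilde b$. For every such quiver the couplings cannot all run from $RM_s$, since for regular D3 branes their sum runs from $M_s$.

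### 5.2 The conifold

There are two nodes, with two arrows in each direction, and we may take $\Delta_\alpha=3/4$. The matter metrics scale as $\mathcal V^{-3/4}$. Since $I=0$, our result applies to each coupling separately. For $N=(n+M,n)$,

$$
b_1=-n-3M,\qquad b_2=-n+2M,\qquad \tilde b_1=-\tilde b_2=-3M .
$$

Suppose that the exceptional curve is homologous to its orientifold image. Then every $k$, together with its image, is globally trivial. The period of $B$ is frozen at $1/2$ and the tree level couplings are equal. Equations (1.1) and (4.4) give

$$
x_1-x_2=-5M\ln\frac{M_s}{\mu}-6M\ln R+c=-5M\ln\frac{\mathcal V^{1/5}M_s}{\mu}+c .
\tag{5.3}
$$

Up to a factor independent of the Kähler moduli, the couplings meet at

$$
M_X=\mathcal V^{1/5}M_s=R^{6/5}M_s .
$$

This is parametrically above the winding scale, so it is not the mass of the lightest winding strings.

### 5.3 The $dP_1$ singularity

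The quiver has four nodes. Its arrows and their Reeb weights [23] are as follows.

| Arrows | Multiplicity | $\Delta_\alpha$ |
|---|---|---|
| $1\to2$, $3\to4$ | 2 each | $8-2\sqrt{13}$ |
| $2\to3$ | 2 | $\frac12(\sqrt{13}-1)$ |
| $2\to3$, $3\to1$, $4\to2$ | 1 each | $\frac32(\sqrt{13}-3)$ |
| $4\to1$ | 1 | $\frac12(5\sqrt{13}-17)$ |

The kernel of $I$ is spanned by $d$ and $m=(0,2,1,3)$. From (2.6) we find $b(m,d)=-3$ and $b(m,m)=-24$, while

$$
\tilde b(m,m)=-42+6(4\sqrt{13}-13)+4(4-\sqrt{13})+8(12-3\sqrt{13})=-4(2+\sqrt{13}).
$$

This agrees with the integral (1.2), which was evaluated with the explicit $Y^{2,1}$ metric in [10]. For $N=nd+Mm$, at fixed ratios of Kähler moduli,

$$
2x_2+x_3+3x_4=\text{tree}-(3n+24M)\ln\frac{M_s}{\mu}-4(2+\sqrt{13})\,M\ln R+\text{const}.
\tag{5.4}
$$

No assignment of rational modular weights to the matter fields can reproduce this coefficient.

### 5.4 Higher del Pezzo singularities

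For $dP_n$ with $n\geq3$, the quiver can be chosen to consist of three blocks [24]. Nodes in one block have no arrows between them, and they have the same number of arrows to and from each other node. The Reeb vector only rotates the fibre of the canonical bundle, so the weight of an arrow depends only on the blocks that it joins.

Take two nodes $a,b$ in one block and $k=e_a-e_b$, which lies in $\ker I$. The matter contributions cancel in (2.6), leaving

$$
\tilde b(k,N)=b(k,N)=-3(N_a-N_b).
$$

If $n\geq4$ and $k$ is globally trivial, (4.4) gives

$$
x_a-x_b=\text{tree}+(b_a-b_b)\ln\frac{\mathcal V^{1/6}M_s}{\mu}+c .
\tag{5.5}
$$

Here the scale proposed in [1] is correct. Equation (5.5) extends it from the $\Delta_{27}$ orbifold to the smooth del Pezzo cones, and shows that $R$ is exactly $\mathcal V^{1/6}$ even for an anisotropic bulk.

## 6. Models at Orbifold Singularities

Orbifolds with non-zero beta functions have curves of singularities, so section 3 does not apply to them. The field theory argument still does, and on a torus we can test it against the exact annulus. We do this for any finite $\Gamma\subset SU(3)$ and any invariant flat metric, using the amplitudes of [1, 6].

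Let $\chi_a$ be the irreducible characters of $\Gamma$, and put $\chi_N=\sum_aN_a\chi_a$. The number of arrows from $a$ to $b$ is $|\Gamma|^{-1}\sum_\theta\bar\chi_a(\theta)\chi_b(\theta)\,\mathrm{tr}\,\theta$.

In $SU(3)$ we have $\det(1-\theta)=-2i\,\mathrm{Im}\,\mathrm{tr}\,\theta$. Anomaly cancellation therefore says that $\chi_N(\theta)=0$ unless $\theta$ fixes a line. Such an element has eigenvalues $(1,e^{\pm2\pi i\nu_\theta})$.

The map $\phi_v$ is now $e^{w}$, where $w$ is a Hermitian matrix commuting with $\Gamma$, and $w_\Omega=\mathrm{tr}\,w$. Equation (2.6) becomes

$$
\mathcal A_v(e_a,N)=\frac1{|\Gamma|}\sum_\theta\bar\chi_a(\theta)\chi_N(\theta)\Big[\mathrm{tr}\,w\;(\mathrm{Re}\,\mathrm{tr}\,\theta-1)-2\,\mathrm{Re}\,\mathrm{tr}(w\theta)\Big].
$$

The bracket vanishes for $\theta=1$. For the other contributing elements, let $w_\theta$ be the eigenvalue of $w$ on the fixed line. The other two eigenvalues cancel from the bracket, and

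$$
\mathcal A_v(e_a,N)=\sum_{\theta\neq1}b_a^\theta\,w_\theta,\qquad
b_a^\theta=-\frac{4\sin^2\pi\nu_\theta}{|\Gamma|}\,\bar\chi_a(\theta)\chi_N(\theta).
\tag{6.1}
$$

The sum runs over elements with a fixed line. Taking $w$ to be the unit matrix gives $b_a=\sum_\theta b_a^\theta$.

Now consider the annulus. As in [1], we cancel the partially twisted tadpoles among fractional branes and keep only this diagram. The fully twisted sectors vanish with $\chi_N(\theta)$, and the untwisted sector vanishes by $\mathcal N=4$ supersymmetry.

In a partially twisted sector the oscillator sum is constant [1], so its value is the massless contribution $b_a^\theta$. The strings that survive the insertion of $\theta$ end on stacks at points $y$ of the fixed line in the covering space. Their masses are $e^{w_\theta}m_y$, with $m_y$ independent of the Kähler moduli. The sector contributes

$$
\int_0^{1/\mu^2}\frac{dt}{2t}\sum_yb_a^\theta(y)\,\exp\!\big(-t\,e^{2w_\theta}m_y^2\big),
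$$

where $b_a^\theta(y)$ is computed from the stack at $y$. Tadpole cancellation makes the integral converge at $t=0$.

Rescaling $t$ moves all the Kähler dependence to the upper limit. For $\mu$ below the winding masses only $y=0$ survives there, and the result is

$$
b_a^\theta\Big(\ln\frac{M_s}{\mu}+w_\theta\Big)+\text{const}.
$$

The sum over $\theta$ reproduces (6.1), node by node. For an isotropic torus all $w_\theta$ equal $\ln R$, and we recover the result of [1] for every finite subgroup of $SU(3)$.

## 7. Conclusions

We have computed the dependence of gauge thresholds on the bulk Kähler moduli for fractional D3 branes at an isolated Calabi-Yau cone. The bulk acts on the local model through one complexified symmetry of the cone, and the threshold is the anomaly of that symmetry. In closed string channel the logarithm arises because the equations for three-forms see the cone as a cylinder. This supplies an effectively two-dimensional propagator for each class in $H^3(L)$, even though the singularity is isolated.

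Above the string scale the effective coefficient is $\tilde b$, and below it the coefficient is $b$. The two agree at orbifolds, where every field has Reeb weight one. In general they differ, and the apparent unification scale depends on the singularity. For $\mathcal V\sim10^{15}$, the conifold scale (5.3) lies a factor $\mathcal V^{1/30}\approx3$ above $RM_s$.

Our result has three limitations. We have not evaluated the Kähler independent term $c$, whose local part needs the worldsheet theory of the core. We have excluded D7 branes and orientifold planes that pass through the singularity. Finally, apart from orbifolds, we have treated only the couplings in $\ker I$. The puzzle raised in [5] concerns the modulus of a compact divisor, which lies outside this class, and we do not resolve it.

The matter metrics (2.4) may also affect supersymmetry breaking. Sequestering in local models is usually based on $Z\propto e^{\hat K/3}$, which cannot hold for all fields when the superpotential has terms of degree greater than three. The soft terms of such models should be re-examined.

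## A. Harmonic Three-Forms on the Compact Space

**Existence.** By (2.1), $Y^\circ$ is conformal to a manifold whose ends approach the cylinder $dt^2+g_L$ at an exponential rate. We use the following result from the Hodge theory of such manifolds [25].

Let $\gamma$ be a harmonic three-form on the cross-section $L$, which may be disconnected. A bounded, exact and co-closed three-form $H$ with limit $dt\wedge*_L\gamma$ exists if and only if $[\gamma]$ lies in the image of $H^3(Y^\circ)\to H^3(L)$. It is unique, and it approaches its limit exponentially.

Write $H=dP$. On each end, integrating the decaying part of $H$ along $t$ shows that $P$ is the sum of $t*_L\gamma$, a decaying form and a closed form. A gauge transformation makes the closed form independent of $t$. This gives (3.6).

**Type.** In the Ricci-flat metric, $H$ is closed and co-closed, with $|H|=O(r^{-3})$. Let $\omega$ be the Kähler form and $\Omega_Y$ the holomorphic three-form, and decompose

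$$
H=H_0+\mathrm{Re}(f\,\Omega_Y)+\omega\wedge\alpha ,
$$

with $H_0$ primitive and of type $(2,1)+(1,2)$.

The Laplacian respects this decomposition, so $f$ and $\alpha$ are harmonic. Ricci-flatness gives $\nabla^*\nabla\alpha=0$. Each of $|f|$ and $|\alpha|$ is therefore a subharmonic function $u$ with $u=O(r^{-3})$.

Let $r$ now denote the radial function of $\phi_v^*g_C$. On the cone, $\nabla^2r^p=p(p+4)r^{p-2}$. Hence $r^{-7/2}$ is superharmonic for $g$ in some region $r\leq r_1$. The maximum principle gives

$$
u\leq\max_{r=r_1}u+\epsilon\,r^{-7/2}
$$

there, for every $\epsilon>0$. So $f$ and $\alpha$ are bounded.

Take a cutoff $\zeta$ that vanishes for $r<\epsilon$ and equals one for $r>2\epsilon$. Integration by parts gives

$$
\int\zeta^2|\nabla\alpha|^2\leq4\int|\nabla\zeta|^2|\alpha|^2=O(\epsilon^4),
$$

and the same holds for $f$. Thus $\alpha$ is parallel, and it vanishes because the holonomy is $SU(3)$. The function $f$ is constant and proportional to $\int dP\wedge\bar\Omega_Y$. This integral is a boundary term of size $O(\epsilon^3\ln\epsilon)$, so $f=0$ as well.

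We conclude that $H=H_0$. The Hodge star acts as $i$ on primitive $(2,1)$-forms and as $-i$ on primitive $(1,2)$-forms. Hence $G=*H+iH$ is closed and of type $(2,1)$, as used in section 3.3.
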